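\documentclass[11pt]{amsart}
\usepackage{hyperref,mathtools,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lap}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\area}{Area}

\begin{document}
\title{Maximising the Dirac heat trace on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which metric of area $4\pi$ on the two-sphere has the largest heat trace of the squared Dirac operator? Fischetti, Wallis and Wiseman conjectured that it is the round one, at every time. We prove this at all times for metrics whose conformal factor is uniformly close to one, with no assumption on its derivatives. We also prove it for all metrics once the time exceeds a universal constant. The main step is an exact recurrence which determines the sign of the second variation for all times and all spherical harmonics. The conjecture remains open for metrics far from the round one at bounded times.
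\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Dirac heat trace on the sphere}
Let $g$ be a smooth metric on $\Sp$ and let $\D_g$ be its Dirac operator. The spectrum of $\D_g$ is symmetric about zero, does not contain zero, and all its complex multiplicities are even, see \cite{Gi}. We write $\lambda_1(g)$ for the smallest positive eigenvalue and
\[
Z_g(t)=\Tr e^{-t\D_g^2},\qquad t>0,
\]
for the heat trace. For the unit round metric $g_0$, the operator $\D=\D_{g_0}$ has eigenvalues $\pm j$, $j\geq1$, each of multiplicity $2j$. Its heat trace is $Z_0=4\Theta$, where
\begin{equation}\label{eq:theta}
\Theta(t)=\sum_{j\geq1}je^{-tj^2}=\frac1{2t}-\frac1{12}-\frac t{120}+O(t^2),\qquad t\to0.
\end{equation}
This expansion follows from the Euler--Maclaurin formula. It holds in the sector $|\arg t|\leq\pi/4$ and can be differentiated there.

Suppose that $\area(\Sp,g)=4\pi$. B\"ar's inequality \cite{Ba92} says that
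\begin{equation}\label{eq:Bar}
\delta(g):=\lambda_1(g)^2-1\geq0,
\end{equation}
with equality only for round metrics. Hence a given non-round metric satisfies $Z_g(t)<Z_0(t)$ for large $t$. The same holds for small $t$: the first heat coefficient which distinguishes $g$ from $g_0$ is a negative multiple of the integral of the squared Gauss curvature. In both cases the range of $t$ obtained in this way depends on $g$.

\subsection{The Fischetti--Wallis--Wiseman conjecture}
In their study of free fields on deformed spheres, Fischetti, Wallis and Wiseman \cite{FWW} computed the second variation of $Z_g(t)$ at $g_0$. They examined its sign numerically, and also computed $Z_g$ for a class of large rotationally symmetric deformations. Their findings led to the following statement.

\begin{conjecture}[\cite{FWW}]\label{conj}
Every metric $g$ of area $4\pi$ on $\Sp$ satisfies $Z_g(t)\leq Z_0(t)$ for all $t>0$.
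\end{conjecture}

By uniformisation we may assume that $g=V^2g_0$ with $V$ smooth and positive. Our first result confirms the conjecture in a $C^0$-neighbourhood of $V=1$.

\begin{theorem}\label{thm:alltimes}
There is $\varepsilon>0$ with the following property. If $g=V^2g_0$ has area $4\pi$ and $\sup|V-1|\leq\varepsilon$, then
\[
Z_g(t)\leq Z_0(t)\qquad\text{for all }t>0.
\]
Equality at some $t$ implies that $g$ is round.
\end{theorem}

The neighbourhood does not depend on $t$, and the curvature of $g$ may be arbitrarily large. The second result concerns metrics which need not be close to $g_0$ in this sense.

\begin{theorem}\label{thm:large}
{\rm(i)} There are $t_0,c>0$ such that every metric $g$ of area $4\pi$ on $\Sp$ satisfies
\[
Z_0(t)-Z_g(t)\geq c\min\{\delta(g),1\}\,e^{-t}\qquad\text{for all }t\geq t_0.
\]
{\rm(ii)} For every $t_1>0$ there is $\delta_1>0$ such that $Z_g(t)<Z_0(t)$ for all $t\geq t_1$ whenever $g$ has area $4\pi$ and $0<\delta(g)\leq\delta_1$.
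\end{theorem}

\begin{remark}
These theorems do not prove Conjecture~\ref{conj} in full. We have no result for metrics far from round when $t<t_0$, and we do not compute $\varepsilon$ or $t_0$.
\end{remark}

\begin{remark}
For the Laplacian the expected inequality is reversed. Morpurgo \cite{Mo} showed that, for each fixed $t$, the round metric is a strict local minimiser of the Laplace heat trace. This appears to be the closest rigorous predecessor of our results. Test functions bound a heat trace from below, so they do not help with Conjecture~\ref{conj}.
\end{remark}

\begin{remark}
By the Mellin transform, Theorem~\ref{thm:alltimes} gives $\Tr|\D_g|^{-s}\leq\Tr|\D|^{-s}$ for all $s>2$ for the same metrics. Theorem~\ref{thm:large}(ii) applies to spheres in $\mathbb R^3$ of area $4\pi$ whose Willmore energy is close to $4\pi$, because $\lambda_1^2\area\leq\int H^2$, see \cite{Ba98}.
\end{remark}

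\subsection{Second variation}
From now on, integrals and $L^p$-norms of functions on $\Sp$ refer to the round probability measure, unless stated otherwise. Thus $V^2g_0$ has area $4\pi$ exactly when $\|V\|_2=1$. We write $\varphi=\sum_\ell\varphi_\ell$ for the decomposition into spherical harmonics.

\begin{theorem}\label{thm:hessian}
There are continuous functions $\zeta_\ell\colon(0,\infty)\to(0,\infty)$, $\ell\geq2$, such that for any smooth family $g_s=V_s^2g_0$ of area $4\pi$ with $V_0=1$ and $\partial_sV_s|_{s=0}=\varphi$,
\[
\frac12\frac{d^2}{ds^2}Z_{g_s}(t)\Big|_{s=0}=-t\sum_{\ell\geq2}\zeta_\ell(t)\|\varphi_\ell\|_2^2 .
\]
Moreover, for every $T>0$ there is $c>0$ such that
\begin{equation}\label{eq:zetalower}
\zeta_\ell(t)\geq c\min\{\ell^4,t^{-2}\},\qquad \ell\geq2,\quad 0<t\leq T.
\end{equation}
\end{theorem}

This establishes, for all $t$ and $\ell$, the sign observed in \cite{FWW}. The harmonics of degree one correspond to M\"obius transformations and do not contribute.

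\subsection{Plan of the paper}
In Section~\ref{sec:traces} we bound the second derivative of a general spectral trace by the $L^2$-norm of the variation. In Section~\ref{sec:large} we combine this with a stability version of \eqref{eq:Bar} and prove Theorem~\ref{thm:large}(i). Section~\ref{sec:hessian} contains the proofs of Theorem~\ref{thm:hessian} and Theorem~\ref{thm:large}(ii). The key point there is the recurrence \eqref{eq:zetarec}, which expresses $\zeta_{\ell+1}$ through $\zeta_{\ell-1}$ by operations preserving positivity. In Section~\ref{sec:small} we estimate the terms of higher order uniformly as $t\to0$ and prove Theorem~\ref{thm:alltimes}.

\section{Variation of spectral traces}\label{sec:traces}

\subsection{The inverse operator}
For $g=V^2g_0$, the operator $\D_g$ is unitarily equivalent to $V^{-1/2}\D V^{-1/2}$. Its inverse is
\[
K_V=V^{1/2}\D^{-1}V^{1/2},
\]
and $\|K_V\|\leq\|V\|_2$ by \eqref{eq:Bar}. Let $d(x,y)$ be the round distance, and let $I_\alpha$ be the integral operator with kernel $d^{\alpha-2}$. By the Hardy--Littlewood--Sobolev inequality, $I_\alpha\colon L^p\to L^q$ is bounded if $1/q=1/p-\alpha/2$ and $1<p<q<\infty$. The kernel of $\D^{-1}$ is $O(1/d)$, so $\D^{-1}\colon L^{4/3}\to L^4$ is bounded.

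\begin{lemma}\label{lem:S4}
For bounded $W\geq0$ one has $\Tr K_W^4\leq C\|W\|_2^4$.
\end{lemma}
\begin{proof}
The triangle inequality gives
\[
\frac1{d(x,z)d(z,y)}\leq\frac{C}{d(x,y)^{3/4}}\left(d(x,z)^{-5/4}+d(y,z)^{-5/4}\right).
\]
Hence the squared Hilbert--Schmidt norm of $K_W^2$ is at most
\[
C\int W\,(I_{3/4}W)^2\,I_{1/2}W\leq C\|W\|_2\|I_{3/4}W\|_8^2\|I_{1/2}W\|_4\leq C\|W\|_2^4.\qedhere
\]
\end{proof}

\subsection{A bound for the second derivative}
We use the divided difference $f[p,q]=(f(p)-f(q))/(p-q)$, with $f[p,p]=f'(p)$. Consider functions $h(p)=p^8\tilde h(p)$ with $\tilde h\in C^2[-2,2]$, and put $\|h\|_*=\|\tilde h\|_{C^2}$. The function $e^{-t/p^2}$ belongs to this class.

\begin{proposition}\label{prop:C2}
Let $\varphi$ be smooth and real. Suppose that $V_s=1+s\varphi$ is positive and $\|V_s\|_2\leq2$ for $s$ in an interval. Choose spinors $\psi_a$ with $\D\psi_a=p_a^{-1}V_s\psi_a$ forming an orthonormal basis for the weight $V_s$, and let $\varphi_{ab}=\int\varphi\langle\psi_a,\psi_b\rangle$. Then $F(s)=\Tr h(K_{V_s})$ is of class $C^2$, and
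\begin{equation}\label{eq:F2}
F'(s)=\sum_a\varphi_{aa}\,p_ah'(p_a),\qquad F''(s)=\sum_{a,b}|\varphi_{ab}|^2p_ap_b\,h'[p_a,p_b].
\end{equation}
Moreover, $|F''(s)|\leq C\|h\|_*\|\varphi\|_2^2$ with a universal constant $C$.
\end{proposition}
\begin{proof}
For $h=p^n$, formulas \eqref{eq:F2} follow by differentiating $\Tr(\D^{-1}V_s)^n$ and inserting $\D^{-1}=\sum p_a\psi_a\otimes\psi_a^*$. We have $\sum_b|\varphi_{ab}|^2\leq\sup|\varphi/V_s|^2$ and $|pq\,h'[p,q]|\leq C\|h\|_*(p^4+q^4)$. By Lemma~\ref{lem:S4}, the formulas therefore extend from polynomial $\tilde h$ to all $\tilde h\in C^2$.

Write $h'(p)=p^2v(p)$. Then
\[
pq\,h'[p,q]=p^2v(p)\,q+q^2v(q)\,p+p^2q^2v[p,q],
\]
where $|v(p)|\leq C\|h\|_*p^4$ and $|v[p,q]|\leq C\|h\|_*(p^4+q^4)$. Next,
\[
\|\psi_a\|_4\leq C|p_a|^{-1}\|V_s\psi_a\|_{4/3}\leq C|p_a|^{-1}\|V_s\|_2^{1/2}.
\]
It follows that both sums
\[
\sum_bp_b|\varphi_{ab}|^2=\int\langle\varphi\psi_a,\D^{-1}\varphi\psi_a\rangle,\qquad
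\sum_bp_b^2|\varphi_{ab}|^2=\int V_s|\D^{-1}\varphi\psi_a|^2
\]
are bounded in absolute value by $C\|\varphi\psi_a\|_{4/3}^2\leq C\|\varphi\|_2^2p_a^{-2}$. Thus $|F''|\leq C\|h\|_*\|\varphi\|_2^2\sum_ap_a^4$, and Lemma~\ref{lem:S4} completes the proof.
\end{proof}

On the round sphere, the sum of $|\psi_a|^2$ over an eigenspace is constant. Hence $F'(0)=\varphi_0\sum_ap_ah'(p_a)$. If $V=1+\varphi>0$ and $\|V\|_2=1$, then
\begin{equation}\label{eq:phi0}
\varphi_0=-\tfrac12\|\varphi\|_2^2,
\end{equation}
and the proposition applies for $s\in[0,1]$. Taylor's formula gives
\begin{equation}\label{eq:quadratic}
|\Tr h(K_V)-\Tr h(K_1)|\leq C\|h\|_*\|V-1\|_2^2.
\end{equation}

\subsection{Balanced metrics}
We call $V$ \emph{balanced} if $\int V^2x_i=0$ for the three coordinate functions. By Hersch's lemma \cite{He}, any $V^2g_0$ becomes balanced after a M\"obius transformation $\gamma$. The corresponding condition is $\int V^2\gamma=0$, and it implies $|\int\gamma|\leq\|V^2-1\|_1$. So $\gamma$ is close to a rotation when $V$ is close to $1$ in $L^2$. In particular, balancing preserves closeness to $1$, both in $L^2$ and in $L^\infty$. For balanced $V=1+\varphi$ we have $2\int\varphi x_i=-\int\varphi^2x_i$, whence
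\begin{equation}\label{eq:phi1}
\|\varphi_1\|_2\leq C\|\varphi\|_2^2.
\end{equation}

\section{Large times}\label{sec:large}

\subsection{Stability in B\"ar's inequality}
We use the following theorem of De Lellis and M\"uller \cite{DLM}. Let $\Sigma\subset\mathbb R^3$ be a smooth embedded sphere of area $4\pi$, and suppose that the $L^2$-norm $\eta$ of its trace-free second fundamental form is sufficiently small. Then $\|H-\bar H\|_{L^2(\Sigma)}\leq C\eta$, where $\bar H$ is the average of the mean curvature $H$. Moreover, after a translation, $\Sigma$ has a conformal parametrisation $X\colon\Sp\to\Sigma$ with $\|X-\mathrm{id}\|_{W^{2,2}}\leq C\eta$.

\begin{lemma}\label{lem:stab}
If $g$ has area $4\pi$ and $\delta=\delta(g)$ is sufficiently small, then $g$ is isometric to $V^2g_0$ with $\|V-1\|_2^2\leq C\delta$.
\end{lemma}
\begin{proof}
Write $g=V^2g_0$ and let $\D\psi=\lambda_1V\psi$, $\psi=(\psi_+,\psi_-)\neq0$. We first exclude zeroes of $\psi$, using the energy--degree argument of Karpukhin, M\'etras and Polterovich \cite[Sections 2.3 and 3.1]{KMP}. They show that $\Psi=[\psi_+:\bar\psi_-]$ extends to a continuous map $\Sp\to\mathbb{CP}^1$. Near a zero, $(\psi_+,\bar\psi_-)$ has the form $z^N(a+o(1))$ with $a\neq0$ and $N\geq1$. The half-spinor bundle has degree $-1$, so $\deg\Psi=-1-\sum N$. The antiholomorphic part of the energy of $\Psi$ equals $4\pi\lambda_1^2$, and it is at least $4\pi|\deg\Psi|$. Thus $\psi$ has no zeroes if $\delta<1$.

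By the spinor representation of surfaces \cite{Fr}, $\psi$ defines a conformal immersion of $\Sp$ into $\mathbb R^3$ with induced metric $|\psi|^4g_0$ and mean curvature $H=\lambda_1V|\psi|^{-2}>0$. Scale $\psi$ so that the image $\Sigma$ has area $4\pi$. Then $\int_\Sigma H^2=4\pi(1+\delta)<8\pi$, so $\Sigma$ is embedded by \cite{LY}. The Gauss--Bonnet formula gives $\eta^2=8\pi\delta$. Therefore $\|H-\bar H\|_{L^2(\Sigma)}\leq C\sqrt\delta$, and consequently $\bar H=1+O(\delta)$.

Let $X$ be the parametrisation above and let $\varrho^2g_0$ be the metric it induces, so that $\|\varrho-1\|_2\leq C\sqrt\delta$. The metric $g$ is $\lambda_1^{-2}H^2$ times the metric of $\Sigma$. In this parametrisation, therefore, $\lambda_1V=(H\circ X)\varrho$, and
\[
\|\lambda_1V-1\|_2\leq C\|H-1\|_{L^2(\Sigma)}+\|\varrho-1\|_2\leq C\sqrt\delta.\qedhere
\]
\end{proof}

\subsection{Separating the first eigenvalue}
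\begin{proof}[Proof of Theorem \ref{thm:large}{\rm(i)}]
Let $\delta_0>0$ be a small constant. Suppose first that $\delta=\delta(g)\leq\delta_0$, and choose $V$ as in Lemma~\ref{lem:stab}.

Take a smooth even function $b$ with $0\leq b\leq1$, equal to $0$ for $|p|\leq0.55$ and to $1$ for $|p|\geq0.6$. Then $\Tr b(K_1)=4$, and \eqref{eq:quadratic} gives $\Tr b(K_V)\leq4+C\delta<5$. The eigenvalues $\pm1/\lambda_1$ of $K_V$ have total multiplicity at least four, and $1/\lambda_1\geq0.7$. Hence their total multiplicity is exactly four, and all other eigenvalues lie in $(-0.6,0.6)$.

Take a smooth even function $\chi$, equal to $1$ for $|p|\leq0.6$ and to $0$ for $|p|\geq0.7$. Put $h_t(p)=\chi(p)e^{-t/p^2}$. Since $0.7^{-2}>2$, we have $\|h_t\|_*\leq Ce^{-2t}$ for $t\geq1$. Using \eqref{eq:quadratic} again,
\begin{align*}
Z_0(t)-Z_g(t)&=4e^{-t}(1-e^{-t\delta})+\Tr h_t(K_1)-\Tr h_t(K_V)\\
&\geq2\delta e^{-t}-C\delta e^{-2t}.
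\end{align*}
This is at least $\delta e^{-t}$ when $t$ exceeds a universal constant.

Now suppose that $\delta>\delta_0$. By Lemma~\ref{lem:S4}, $Z_g(1)\leq C$. Hence
\[
Z_g(t)\leq Ce^{-(t-1)(1+\delta_0)}\leq2e^{-t}
\]
when $t$ exceeds a universal constant, whereas $Z_0(t)\geq4e^{-t}$.
\end{proof}

\section{The second variation}\label{sec:hessian}

\subsection{Reduction to the resolvent}
Let $T_1(\varphi)$ and $T_2(\varphi)$ be the coefficients of $s$ and $s^2$ in the Taylor expansion of the heat trace of $(1+s\varphi)^2g_0$. Let $\lambda_a$ be the eigenvalues of $\D$ and put $e(z)=e^{-tz^2}$. By \eqref{eq:F2},
\[
T_1(\varphi)=-2tZ_0'(t)\,\varphi_0,\qquad T_2(\varphi)=-t\sum_{a,b}|\varphi_{ab}|^2\,(z^3e)[\lambda_a,\lambda_b].
\]
Define
\begin{equation}\label{eq:Q}
Q_t(\varphi)=T_2(\varphi)-\tfrac12\|\varphi\|_2^2\,T_1(1).
\end{equation}
This is the quadratic form in Theorem~\ref{thm:hessian}. Also, by \eqref{eq:phi0}, $Q_t(\varphi)=T_1(\varphi)+T_2(\varphi)$ whenever $\|1+\varphi\|_2=1$. The form $Q_t$ is bounded on $L^2$ and rotation invariant, so it suffices to compute it for $\varphi=\varphi_\ell$ with $\|\varphi\|_2=1$. We have $Q_t(\varphi)=tJ_\ell'(t)$, where
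\[
J_\ell(t)=\sum_{a,b}|\varphi_{ab}|^2\Big((ze)[\lambda_a,\lambda_b]+\tfrac12e(\lambda_a)+\tfrac12e(\lambda_b)\Big).
\]

Write $\Lap f(\sigma)=\int_0^\infty e^{-\sigma t}f(t)\,dt$ and $\sigma=m^2>0$. Introduce the operators
\[
\mathcal A=m(\D^2+\sigma)^{-1},\qquad\mathcal B=\D(\D^2+\sigma)^{-1}.
\]
Taking the Laplace transform of $J_\ell$ term by term produces the series
\begin{equation}\label{eq:HS}
\begin{split}
\mathcal J_\ell(\sigma)&=\sum_{a,b}|\varphi_{ab}|^2\frac{2\sigma+\frac12(\lambda_a-\lambda_b)^2}{(\lambda_a^2+\sigma)(\lambda_b^2+\sigma)}\\
&=\tfrac12\|\varphi\mathcal B-\mathcal B\varphi\|_{HS}^2+\tfrac12\|\varphi\mathcal A+\mathcal A\varphi\|_{HS}^2.
\end{split}
\end{equation}
The series of absolute values defining $J_\ell(t)$ is bounded by $CZ_0(t/2)=O(1/t)$. Thus the interchange of sum and integral is justified after multiplication by $t$, and
\begin{equation}\label{eq:LtJ}
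\Lap(tJ_\ell)=-\mathcal J_\ell'.
\end{equation}

The kernels of $\mathcal A$ and $\mathcal B$ have squared pointwise Hilbert--Schmidt norms $A(r)^2/2\pi^2$ and $B(r)^2/2\pi^2$, where $r=d(x,y)$. Here the kernels are taken with respect to the round area element. Separating variables in $\D\mathcal A=m\mathcal B$ and $\D\mathcal B=-m\mathcal A$ off the diagonal, we can choose real $A$ and $B$ with
\[
A'-\tfrac12\tan\tfrac r2\,A=-mB,\qquad B'+\tfrac12\cot\tfrac r2\,B=-mA.
\]
Both functions are bounded near $r=\pi$. As $r\to0$, one has $A=O(|\log r|)$ and $rB\to1$. The functions $a_\pm=(B^2\pm A^2)\sin r$ and $a_0=AB\sin r$ satisfy
\begin{equation}\label{eq:ode}
a_+'=-\frac{a_-}{\sin r}-4ma_0,\qquad a_-'=-\frac{a_+}{\sin r},\qquad a_0'=-ma_+.
\end{equation}
Let $P_\ell=P_\ell(\cos r)$ be the Legendre polynomial. By \eqref{eq:HS} and the Funk--Hecke formula,
\[
\mathcal J_\ell=4\int_0^\pi(a_+-P_\ell a_-)\,dr.
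\]
Since $(a_-\sin r)'=P_1a_--a_+$, this integral equals $1$ for $\ell=1$. Hence
\begin{equation}\label{eq:x}
\mathcal J_\ell=4(1+x_\ell),\qquad x_\ell(\sigma):=\int_0^\pi(P_1-P_\ell)a_-\,dr.
\end{equation}
We have $x_1=0$, and \eqref{eq:HS} with $\varphi=1$ gives
\begin{equation}\label{eq:x0}
x_0=2\sigma S(\sigma)-1,\qquad S(\sigma)=\sum_{j\geq1}\frac j{(j^2+\sigma)^2}.
\end{equation}

\subsection{A recurrence}
\begin{lemma}\label{lem:rec}
Let $y=4\sigma$. For $\ell\geq1$,
\[
(\ell+1)^2(\ell^2+y)\,x_{\ell+1}-\ell^2\big((\ell+1)^2+y\big)\,x_{\ell-1}=\ell(\ell+1)(2\ell+1).
\]
\end{lemma}
\begin{proof}
Primes denote derivatives in $r$. Put $L=\ell(\ell+1)$. Legendre's equation and the three-term relations give
\begin{align*}
(2\ell+1)(P_\ell\sin r)'&=(\ell+1)^2P_{\ell+1}-\ell^2P_{\ell-1},\\
(2\ell+1)\big((P_\ell''\sin r)'-P_\ell'/\sin r\big)&=L^2(P_{\ell-1}-P_{\ell+1}).
\end{align*}
Consider
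\[
\Omega_\ell=P_\ell'\,a_++(P_\ell''-yP_\ell)\,a_-\sin r+4mP_\ell\,a_0.
\]
When we differentiate using \eqref{eq:ode}, the terms containing $a_+$ and $a_0$ cancel, and
\[
(2\ell+1)\Omega_\ell'=-\Big((\ell+1)^2(\ell^2+y)P_{\ell+1}-\ell^2\big((\ell+1)^2+y\big)P_{\ell-1}\Big)a_-.
\]
In particular, $\Omega_0'=-yP_1a_-$. The left-hand side of the asserted identity is therefore $(2\ell+1)\int_0^\pi(\Omega_\ell-\Omega_0)'dr$. At $r=\pi$ the functions $a_\pm$ and $a_0$ vanish. As $r\to0$, we have $a_\pm\sim1/r$, $P_\ell'\sim-Lr/2$ and $P_\ell''\to-L/2$, so that $\Omega_\ell-\Omega_0\to-L$.
\end{proof}

Set $\kappa_\ell=(\ell-1)(\ell+2)/3$ and $z_\ell=\kappa_\ell-yx_\ell$. One checks that
\[
(\ell+1)^2\kappa_{\ell+1}-\ell^2\kappa_{\ell-1}=\ell(\ell+1)(2\ell+1),\qquad\kappa_{\ell+1}-\kappa_{\ell-1}=\tfrac23(2\ell+1).
\]
With $q_\ell=\ell^2/(\ell+1)^2$, Lemma~\ref{lem:rec} becomes
\begin{equation}\label{eq:zrec}
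z_{\ell+1}=\Big(q_\ell+(1-q_\ell)\frac{\ell^2}{\ell^2+y}\Big)z_{\ell-1}+\frac23(2\ell+1)\frac{\ell^2}{\ell^2+y}.
\end{equation}
The fraction $\ell^2/(\ell^2+y)$ is the Laplace transform of the probability density
\[
w_\ell(t)=\tfrac14\ell^2e^{-\ell^2t/4}.
\]
Let $U(t)=t\Theta(t)$. Then $\Lap U=S$, and \eqref{eq:theta} gives $U(0)=1/2$ and $U'(0)=-1/12$. Hence
\begin{equation}\label{eq:LU}
\Lap U''=\sigma^2S-\tfrac\sigma2+\tfrac1{12},
\end{equation}
and $z_0=-8\Lap U''$ by \eqref{eq:x0}. Also $z_1=0$. We conclude that $z_\ell=\Lap\zeta_\ell$, where the bounded continuous functions $\zeta_\ell$ are defined by $\zeta_0=-8U''$, $\zeta_1=0$ and
\begin{equation}\label{eq:zetarec}
\zeta_{\ell+1}=q_\ell\,\zeta_{\ell-1}+(1-q_\ell)\,w_\ell*\zeta_{\ell-1}+\tfrac23(2\ell+1)\,w_\ell,\qquad\ell\geq1.
\end{equation}
Now $4x_\ell=(\kappa_\ell-z_\ell)/\sigma$ is the Laplace transform of $\kappa_\ell-\int_0^t\zeta_\ell$. By \eqref{eq:LtJ} and \eqref{eq:x}, this function equals $J_\ell(t)$. Thus, for every smooth real $\varphi$,
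\begin{equation}\label{eq:Qzeta}
Q_t(\varphi)=-t\sum_{\ell\geq0}\zeta_\ell(t)\|\varphi_\ell\|_2^2.
\end{equation}

\subsection{Positivity}
The function $\zeta_0$ changes sign, so the induction for even $\ell$ has to start from $\ell=2$.

\begin{lemma}\label{lem:two}
One has $\zeta_2(t)\geq1/20$ for $0<t\leq1$, and $\zeta_2(t)\geq0.9\,e^{-t}$ for $t\geq1$.
\end{lemma}
\begin{proof}
By \eqref{eq:zetarec},
\begin{equation}\label{eq:zeta2}
\zeta_2(t)=\tfrac12e^{-t/4}-2U''(t)-\tfrac32\int_0^te^{(s-t)/4}U''(s)\,ds.
\end{equation}
Here $U''(t)=\sum_{j\geq1}f(j)$ with $f(z)=z^3(tz^2-2)e^{-tz^2}$, and $\int_0^\infty f=0$. The Abel--Plana formula, with the rays of integration placed at angles $\pm\pi/4$, reads
\[
\sum_{j\geq1}f(j)-\int_0^\infty f=\sum_\pm\int_0^{e^{\pm i\pi/4}\infty}\frac{f(z)\,dz}{e^{\mp2\pi iz}-1}.
\]
On these rays $|e^{-tz^2}|=1$. Therefore
\[
|U''(t)|\leq2\int_0^\infty\frac{r^3(2+tr^2)}{e^{\sqrt2\pi r}-1}\,dr=\frac1{15}+\frac{2t}{63},
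\]
which is less than $1/10$ for $t\leq1$. For such $t$, formula \eqref{eq:zeta2} gives
\[
\zeta_2(t)\geq\tfrac12e^{-1/4}-\tfrac1{10}\big(2+6(1-e^{-1/4})\big)>\tfrac1{20}.
\]

Let $t\geq1$. A telescoping sum shows that $S(-1/4)=2$. Formula \eqref{eq:LU} is valid for $\sigma>-1$, so $\int_0^\infty e^{s/4}U''(s)\,ds=1/3$. Hence
\[
\zeta_2(t)=-2U''(t)+\tfrac32\int_t^\infty e^{(s-t)/4}U''(s)\,ds.
\]
The term $j=1$ of $U''$ contributes exactly $\frac83e^{-t}$. The terms with $j\geq2$ are positive on $[1,\infty)$ and remain decreasing there after multiplication by $e^t$. Discarding their integrals, we get
\[
e^t\zeta_2(t)\geq\tfrac83-2\sum_{j\geq2}j^3(j^2-2)e^{1-j^2}.
\]
The last sum is $16e^{-3}+189e^{-8}+896e^{-15}+\dots<0.87$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hessian}]
The area constraint forces $\varphi_0=0$, so the formula follows from \eqref{eq:Qzeta}. Positivity of $\zeta_\ell$ for $\ell\geq2$ follows from \eqref{eq:zetarec}, Lemma~\ref{lem:two} and $\zeta_1=0$. The lemma also gives \eqref{eq:zetalower} for $\ell=2$.

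Let $\ell\geq3$. Denote by $\nu_i$ the probability measure on $[0,\infty)$ which has an atom of mass $q_i$ at zero and density $(1-q_i)w_i$. Iterating \eqref{eq:zetarec}, we obtain
\[
\zeta_\ell\geq\sum_j\tfrac23(2j+1)\,w_j*\omega_j,\qquad\omega_j=\nu_{j+2}*\nu_{j+4}*\dots*\nu_{\ell-1},
\]
where $j$ runs over $\ell-1,\ell-3,\dots$ with $j\geq2$. Since $w_j$ is decreasing, $(w_j*\omega_j)(t)\geq w_j(t)\,\omega_j([0,t])$.

The mean of $\nu_i$ is at most $8/i^3$, so the mean of $\omega_j$ is at most $2/j^2$. Thus $\omega_j([0,t])\geq1/2$ if $tj^2\geq4$. Also,
\[
\omega_j(\{0\})\geq\prod_{i=j+1}^{\ell-1}q_i=\frac{(j+1)^2}{\ell^2}\geq\frac14\qquad\text{if }j\geq\ell/2.
\]
In either case the $j$-th summand is at least $cj^3e^{-tj^2/4}$.

Put $R=4t^{-1/2}+4$. If $\ell\leq R$, summing over $\ell/2\leq j<\ell$ gives $\zeta_\ell(t)\geq c\ell^4$. If $\ell>R$, summing over $R/2\leq j\leq R$ gives $\zeta_\ell(t)\geq ct^{-2}$. In both sums $tj^2$ is bounded in terms of $T$.
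\end{proof}

\subsection{Coercivity}
Let $\Delta\geq0$ be the round Laplacian on functions, and put
\[
E_t=1-e^{-t\Delta},\qquad\mathcal N_t(\varphi)=t^{-1}\|E_t\varphi\|_2^2+t\|\varphi\|_2^2.
\]
Let $t_0$ be as in Theorem~\ref{thm:large}(i). Suppose that $V=1+\varphi$ is balanced, $\|V\|_2=1$, and $\|\varphi\|_2$ is sufficiently small. Then
\begin{equation}\label{eq:coercive}
T_1(\varphi)+T_2(\varphi)=Q_t(\varphi)\leq-c\,\mathcal N_t(\varphi),\qquad0<t\leq t_0.
\end{equation}
Indeed, \eqref{eq:zetalower} gives this bound for the part of $\varphi$ of degree $\ell\geq2$. By \eqref{eq:phi0} and \eqref{eq:phi1}, the degrees $0$ and $1$ contribute $O(t\|\varphi\|_2^4)$ to each side.

\begin{proof}[Proof of Theorem \ref{thm:large}{\rm(ii)}]
By part (i), it suffices to consider $t\in[t_1,t_0]$. By Lemma~\ref{lem:stab} and balancing, we may assume that $V=1+\varphi$ is balanced and that $\|\varphi\|_2$ is as small as we wish. Let $\mathcal R_h(\varphi)$ be the difference between $\Tr h(K_{1+\varphi})$ and its Taylor polynomial of degree two. Proposition~\ref{prop:C2} gives $|\mathcal R_h|\leq C\|h\|_*\|\varphi\|_2^2$.

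For $n\geq4$, Lemma~\ref{lem:S4} and H\"older's inequality for Schatten norms give
\[
|\Tr W_1\D^{-1}\cdots W_n\D^{-1}|\leq C^n\prod_i\|W_i\|_2.
\]
(Apply the lemma to $W=\sum_i|W_i|/\|W_i\|_2$, summed over two neighbouring indices.) Hence $|\mathcal R_h|\leq C_h\|\varphi\|_2^3$ when $\tilde h$ is a polynomial.

The functions $e^{-t/p^2}$, $t\in[t_1,t_0]$, form a compact set for $\|\cdot\|_*$. They can therefore be approximated to any given accuracy by finitely many such polynomials. It follows that their remainders are $o(\|\varphi\|_2^2)$ uniformly in $t$. Together with \eqref{eq:coercive}, this proves the claim.
\end{proof}

\section{Uniform estimates at small times}\label{sec:small}

In this section $0<t\leq t_0$, the function $\varphi$ is smooth and real, and $M=\sup|\varphi|$. Constants do not depend on $t$, $n$ or $\varphi$. Our aim is to show that the terms of degree at least three in the expansion of the heat trace are small compared to $\mathcal N_t(\varphi)$. Their natural size is $1/t$, so this requires cancellations.

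\subsection{Multilinear expansion}
\begin{lemma}\label{lem:expansion}
If $M$ is sufficiently small and $g=(1+\varphi)^2g_0$, then
\[
Z_g(t)=Z_0(t)+\sum_{n\geq1}T_n(\varphi).
\]
For $n\geq3$ one has $T_n(\varphi)=\int k_n\,\varphi(x_1)\cdots\varphi(x_n)$, where $k_n$ is a function on $(\Sp)^n$ invariant under the diagonal action of $SO(3)$. It satisfies
\begin{equation}\label{eq:kn}
\int|k_n|\,(1+\rho^2/t)^2\leq C^n/t,\qquad\rho=\max_{i,j}d(x_i,x_j).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the contour $|\operatorname{Im}z|=t^{-1/2}+\frac12|\operatorname{Re}z|$, oriented positively around the real axis. Let $R_z=(\D-z)^{-1}$. On $\Gamma$ we have $\|R_z\|\leq C/|z|$ and $|e(z)|\leq Ce^{-ct|z|^2}$, and $R_z$ belongs to the Schatten class of order three. With $V=1+\varphi$,
\[
e^{-t(V^{-1}\D)^2}=-\frac1{2\pi i}\int_\Gamma e(z)\sum_{n\geq0}R_z(z\varphi R_z)^nV\,dz.
\]
The sum of the terms of degree $n\geq3$ in $\varphi$ converges in trace norm. The integrand of degree $n$ has trace $\frac1ne(z)\,\partial_z\Tr(z\varphi R_z)^n$. Integrating by parts,
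\[
T_n(\varphi)=\frac1{2\pi in}\int_\Gamma e'(z)\,z^n\Tr(\varphi R_z)^n\,dz,\qquad n\geq3.
\]
The remaining terms form a polynomial of degree two in $\varphi$. Replacing $\varphi$ by $s\varphi$ identifies its trace with $Z_0+T_1+T_2$.

For $z\in\Gamma$ the kernel of $R_z$ satisfies
\[
|R_z(x,y)|\leq Ce^{-c|z|d(x,y)}/d(x,y).
\]
This is the usual Combes--Thomas estimate. Conjugating $\D$ by $e^f$ with $|\nabla f|\leq\frac12|\operatorname{Im}z|$ changes it by an operator of norm at most $\frac12|\operatorname{Im}z|$. This gives exponential decay in $L^2$, and local elliptic estimates at scale $1/|z|$ give the pointwise bound.

The diameter $\rho$ is at most the length of the closed polygon $x_1\cdots x_nx_1$. Hence the weight $(1+\rho^2/t)^2\leq(1+|z|^2\rho^2)^2$ is absorbed by halving $c$. The resulting bound for one factor has $L^1$-norm $O(|z|^{-1})$ and $L^{3/2}$-norm $O(|z|^{-1/3})$. Young's inequality, with three factors in $L^{3/2}$ and the others in $L^1$, gives
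\[
\int|R_z(x_1,x_2)|\cdots|R_z(x_n,x_1)|\,(1+\rho^2/t)^2\leq C^n|z|^{2-n}.
\]
Since $\int_\Gamma|e'(z)||z|^2|dz|\leq C/t$, we obtain \eqref{eq:kn}. The kernel $k_n$ is invariant because $\D$ commutes with the lifted rotations.
\end{proof}

\subsection{Invariant multilinear forms}
We first record two estimates for differences. Put $N=\|E_t\varphi\|_2$. Let $x,y\in\Sp$ be at distance $r$, and let $y^*$ be the image of $y$ under the rotation by $\pi$ about $x$. With norms taken in the variable $\gamma\in SO(3)$,
\begin{align}
\|\varphi(\gamma y)-\varphi(\gamma x)\|_4^2&\leq C(1+r^2/t)MN,\label{eq:diff1}\\
\|\varphi(\gamma y)+\varphi(\gamma y^*)-2\varphi(\gamma x)\|_2&\leq C(1+r^2/t)N.\label{eq:diff2}
\end{align}
To see this, write $\varphi=\xi+E_t\varphi$ with $\xi=e^{-t\Delta}\varphi$. For the second summand, use $\|E_t\varphi\|_4^2\leq2MN$. For the first, the Bochner formula and an integration by parts give
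\[
\|\nabla^2\xi\|_2\leq\|\Delta\xi\|_2\leq N/t,\qquad\|\nabla\xi\|_4^2\leq CM\|\nabla^2\xi\|_2.
\]
Now integrate along the geodesic through $y^*$, $x$ and $y$.

Next, for $j\geq2$,
\[
\varphi(y)^j-\varphi(x)^j=j\varphi(x)^{j-1}(\varphi(y)-\varphi(x))+O\big(j^2M^{j-2}|\varphi(y)-\varphi(x)|^2\big).
\]
Integrating in $y$ against the heat kernel, and using \eqref{eq:diff1} and Minkowski's inequality, we get
\begin{equation}\label{eq:Moser}
\|E_t(\varphi^j)\|_2\leq Cj^2M^{j-1}N.
\end{equation}

\begin{lemma}\label{lem:multi}
For $n\geq3$ there are numbers $\alpha_n$ and $\beta_n$, depending on $t$ but not on $\varphi$, such that
\[
\Big|T_n(\varphi)-\alpha_n\int\varphi^n-\frac{\beta_n}t\int\varphi^{n-1}E_t\varphi\Big|\leq C^nM^{n-2}\,\frac{N^2}t.
\]
\end{lemma}
\begin{proof}
Define a homogeneous polynomial $\Pi$ by
\begin{equation}\label{eq:Pi}
s_1\cdots s_n=\frac1n\sum_is_i^n-\frac1{2(n-1)}\sum_{i<j}(s_i^{n-1}-s_j^{n-1})(s_i-s_j)+\Pi(s).
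\end{equation}
Expanding at $(1,\dots,1)$ shows that $\Pi$ vanishes to third order on the diagonal. We substitute $s_i=\varphi(x_i)$ and integrate each part against $k_n$.

By invariance, the first sum gives a multiple of $\int\varphi^n$.

For a term of the second sum, put $r=d(x_i,x_j)$. Averaging over $SO(3)$ shows that its integral equals
\[
2\sum_\ell m_\ell\int(\varphi^{n-1})_\ell\,\varphi_\ell,\qquad m_\ell=\int k_n\,(1-P_\ell(\cos r)).
\]
Let $L=\ell(\ell+1)$ and $\beta=\frac12\int k_n(1-\cos r)$, so that $|\beta|\leq C^n$ by \eqref{eq:kn}. We have $|P_\ell|\leq1$ and $1-P_\ell(\cos r)=\frac L2(1-\cos r)+O(L^2r^4)$. Treating the cases $tL\leq1$ and $tL\geq1$ separately, we deduce from \eqref{eq:kn} that
\[
\big|m_\ell-\beta\,t^{-1}(1-e^{-tL})\big|\leq C^nt^{-1}(1-e^{-tL})^2.
\]
The integral is therefore $2\beta t^{-1}\int\varphi^{n-1}E_t\varphi$, up to an error of at most $C^nt^{-1}\|E_t(\varphi^{n-1})\|_2N$. By \eqref{eq:Moser}, this error has the required size.

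It remains to treat $\Pi$. Put $\tau=(s_i-s_1)_i$. Then $\Pi(s)=s_1^{n-3}\Pi_3(\tau)+O(C^nM^{n-4}|\tau|^4)$, where $\Pi_3$ is a cubic form and the error is absent for $n=3$. Rotating all points by $\pi$ about $x_1$ preserves both $k_n$ and the measure. Let $s^*$ and $\tau^*$ correspond to the rotated points. We may replace $\Pi(s)$ by $\frac12(\Pi(s)+\Pi(s^*))$. Since $\Pi_3$ is odd, this is bounded by
\[
C^nM^{n-3}(|\tau|^2+|\tau^*|^2)\,|\tau+\tau^*|+C^nM^{n-4}(|\tau|^4+|\tau^*|^4).
\]
By \eqref{eq:diff1}, \eqref{eq:diff2} and the Cauchy--Schwarz inequality, the average of this expression over $SO(3)$ is at most $C^nM^{n-2}N^2(1+\rho^2/t)^2$. An application of \eqref{eq:kn} completes the proof.
\end{proof}

The a priori bounds for $\alpha_n$ and $\beta_n$ are $C^n/t$ and $C^n$. Invariance under scaling and under M\"obius transformations improves both.

\begin{lemma}\label{lem:coeff}
For $n\geq3$ one has $|\alpha_n|+|\beta_n|\leq C^nt$.
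\end{lemma}
\begin{proof}
Taking $\varphi=1$ in Lemma~\ref{lem:multi} gives $\alpha_n=T_n(1)$. This is the $n$-th Taylor coefficient in $z$ of $Z_0(t_z)$, where $t_z=t/(1+z)^2$. By \eqref{eq:theta},
\[
Z_0(t_z)=\frac{2(1+z)^2}t-\frac13+O(t)
\]
for complex $|z|\leq1/4$. Cauchy's estimates yield $|\alpha_n|\leq C^nt$ for $n\geq3$.

Let $x$ be a coordinate function on $\Sp$, and let $b_n$ be the coefficient of $s^2$ in $T_n(1+sx)$. The coefficient of $s^2$ in the heat trace of $(1+z+sx)^2g_0$ is $\sum_{n\geq2}b_nz^{n-2}$. By scaling, it also equals $(1+z)^{-2}T_2(x)$, with $T_2$ evaluated at time $t_z$. Since $\zeta_1=0$ and $\|x\|_2^2=1/3$, formulas \eqref{eq:Q} and \eqref{eq:Qzeta} give $T_2(x)=-\frac13tZ_0'(t)$. Consequently,
\[
\sum_{n\geq2}b_nz^{n-2}=-\frac{t_zZ_0'(t_z)}{3(1+z)^2}.
\]
For $|z|\leq1/4$ the right-hand side is holomorphic and equals $\frac2{3t}+O(t)$. Hence $|b_n|\leq C^nt$ for $n\geq3$.

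Now apply Lemma~\ref{lem:multi} to $\varphi=1+sx$ with $|s|\leq1$. Here $N^2/t\leq Cts^2$, so comparing the coefficients of $s^2$ gives
\[
\Big|b_n-\frac{n(n-1)}6\alpha_n-\frac{n-1}3\cdot\frac{1-e^{-2t}}t\,\beta_n\Big|\leq C^nt.
\]
The factor $(1-e^{-2t})/t$ is bounded below on $(0,t_0]$, and the bound for $\beta_n$ follows.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm:alltimes}]
For $t\geq t_0$ the result follows from Theorem~\ref{thm:large}(i) and the equality case of \eqref{eq:Bar}. Let $t\leq t_0$. After a M\"obius transformation, $V=1+\varphi$ is balanced, and $M$ is as small as we wish if $\varepsilon$ is small. By Lemmas~\ref{lem:multi} and~\ref{lem:coeff}, for $n\geq3$,
\[
|T_n(\varphi)|\leq C^nM^{n-2}\Big(t\|\varphi\|_2^2+\|\varphi\|_2N+\frac{N^2}t\Big)\leq2C^nM^{n-2}\mathcal N_t(\varphi).
\]
Summing over $n$ and using Lemma~\ref{lem:expansion} and \eqref{eq:coercive}, we obtain
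\[
Z_g(t)-Z_0(t)\leq-(c-CM)\,\mathcal N_t(\varphi).
\]
The constants do not depend on $t\in(0,t_0]$. For small $M$ the right-hand side is therefore negative unless $\varphi=0$.
\end{proof}

\end{document}
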